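\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm} \parskip1pt
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\N{\mathbb N} \def\C{\mathbb C}
\def\HH{\mathbb H} \def\cH{\mathcal H}
\def\supp{{\rm supp}\,} \def\Ad{{\rm Ad}\,} \def\Re{{\rm Re}\,}
\def\wt{\widetilde} \def\wh{\widehat}

\begin{document}

\title{On the uniqueness of embedding of stable probability measures on
nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer the question whether a stable probability measure on a simply
connected nilpotent Lie group can lie on a continuous convolution semigroup
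other than its stable one. This is impossible if the measure is symmetric, or
more generally if it commutes with its reflection (Theorem~\ref{main}). In
general it is possible: the three-dimensional Heisenberg group carries an
absolutely continuous stable measure with uncountably many embeddings
(Theorem~\ref{example}). Both results have consequences for triangular arrays
with a stable limit (Corollary~\ref{limit}).
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group, and let $P(G)$ be the
convolution semigroup of probability measures on $G$, with the weak topology.
An {\it embedding} of $\mu\in P(G)$ is a continuous family $\{\mu_t\}_{t\geq0}$
in $P(G)$ with $\mu_s\mu_t=\mu_{s+t}$, $\mu_0=\delta_e$ and $\mu_1=\mu$. It
amounts to a L\'evy process whose law at time $1$ is $\mu$. Every infinitely
divisible measure on $G$ has an embedding \cite{BM}. On $\R^d$ it has only one,
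and this is why convergence of the row sums of an i.i.d. triangular array
forces convergence of the associated processes.

For noncommutative $G$ uniqueness has been studied for one class of measures
at a time; see \cite{HS}, \S~2.6. Baldi \cite{B} and Pap \cite{P} showed that
two Gaussian semigroups which agree at time $1$ coincide. Neuenschwander
\cite{N1}, \cite{N2} proved that a Gaussian measure has no other embedding of
any kind, and also treated Poisson semigroups whose jump law is determined by
its moments. For the stable measures, which are the limit laws of normalised
products, only the restricted statement has been available: two {\it stable}
semigroups which agree at time $1$ coincide. This is due to Drisch and Gallardo
\cite{DG} for the Heisenberg groups and to Nobel \cite{No} in general. Whether a
stable measure can also have an embedding which is not stable has, to our
knowledge, remained open, even for symmetric measures on the Heisenberg group.
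The method of moments does not apply, since a non-Gaussian stable measure has
heavy tails.

In this paper we settle this question. The answer depends on whether the
measure has some symmetry.

To state the results we fix the terminology. Convolution is written as a
product. The image of a measure $\mu$ under $g\mapsto g^{-1}$ is denoted by
$\check\mu$. One-parameter groups of automorphisms are continuous and are
written multiplicatively, so that $\tau_r\tau_s=\tau_{rs}$ for $r,s>0$.

\begin{definition}
{\rm A measure $\mu\in P(G)$ is {\it stable} if it has an embedding $\{\mu_t\}$
for which there is a one-parameter group $\{\tau_r\}_{r>0}$ of automorphisms of
$G$ with $\tau_r(\mu_t)=\mu_{rt}$ for all $r,t>0$. Such an embedding is called
a {\it stable semigroup}. We say that $\mu$ is {\it normal} if
$\mu\check\mu=\check\mu\mu$.
}
\end{definition}

Symmetric measures are normal. So are the rotation invariant measures on the
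Heisenberg groups, since these form a commutative semigroup closed under
$\mu\mapsto\check\mu$.

\begin{theorem}\label{main}
Let $G$ be a simply connected nilpotent Lie group and let $\mu\in P(G)$ be
stable and normal. Then $\mu$ has exactly one embedding. In particular this
holds for every symmetric stable measure.
\end{theorem}

Nothing is assumed here about the competing embedding, nor about fullness of
$\mu$ or regularity of its L\'evy measure. The hypothesis of normality cannot
be dropped, even for measures with a density.

\begin{theorem}\label{example}
On the three-dimensional Heisenberg group there is an absolutely continuous
stable probability measure which has uncountably many embeddings.
\end{theorem}

For limit theorems we obtain the following.

\begin{corollary}\label{limit}
i) Let $\{\mu_t\}$ be a stable semigroup on a simply connected nilpotent Lie
group $G$, with $\mu_1$ normal. If $\rho_j\in P(G)$, $k_j\to\infty$ and
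$\rho_j^{k_j}\to\mu_1$, then $\rho_j^{[k_jt]}\to\mu_t$ for all $t\geq0$.

ii) On the three-dimensional Heisenberg group there are a stable measure $\mu$
and a sequence $\rho_j\to\delta_e$ such that $\rho_j^{\,j}=\mu$ for all $j$,
while for some $t>0$ the sequence $\rho_j^{[jt]}$ does not converge.
\end{corollary}

The proof of Theorem~\ref{main} rests on an idea from the work of Dani,
Guivarc'h and Shah \cite{DGS} on the {\it existence} of embeddings. They show
that a measure spread along the orbits of a compact connected linear group
without fixed vectors acquires a density after finitely many convolutions,
because the tangent spaces of the orbits span. They then use the
Riemann--Lebesgue lemma to control its roots (\cite{DGS}, Theorems~3.2
and~4.3). For central measures on compact groups the tangent space argument
goes back to Ragozin \cite{R}.

We apply the argument to the noncompact group $\{\tau_r\}$ (\S~3). It shows
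that in each irreducible representation of the group generated by a stable
semigroup, the generator has discrete spectrum of finite multiplicity (\S~4).
On the finite dimensional spectral subspaces any embedding can then be deformed
to the trivial one, and this determines it there (\S~5). The use of irreducible
representations in the study of stable semigroups is familiar from the work of
G{\l}owacki \cite{Gl}.

The argument leaves room for a second embedding only where the generator has
too few eigenvectors. In \S~6 we construct a stable semigroup whose generator
has empty spectrum in every infinite dimensional irreducible representation.
The model is the complex Airy operator, which is similar to all its imaginary
translates (see \cite{He}); compare also the extended eigenvalues of the
Volterra operator \cite{BLP}. New embeddings are then obtained by conjugating
with measures which commute with $\mu_1$ but not with the whole semigroup. This
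is the classical source of multiple logarithms of a matrix; for Markov chains
with a common skeleton see \cite{Sp}.

For stable measures which are not normal, Theorem~\ref{tech} gives a sufficient
condition for uniqueness. We do not have a condition which is both necessary
and sufficient.

\section{Some generalities on stable semigroups}

Let $G$ be a simply connected nilpotent Lie group. We identify it with its Lie
algebra through the exponential map, and fix a norm. Automorphisms are then
linear maps, the closed connected subgroups are the subalgebras, and $x^k=kx$.

\begin{lemma}\label{support}
Let $\{\mu_t\}$ be stable with respect to $\{\tau_r\}$, let $\mu=\mu_1$, and let
$L$ be the smallest closed subgroup containing $\supp\mu_t$ for all $t$. Then

i) $L$ is connected and $\{\tau_r\}$-invariant, and $\|\tau_r|_L\|\to0$ as
$r\to0$;

ii) every embedding of $\mu$ consists of measures supported on $L$.
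\end{lemma}

\proof i) The invariance is clear. Let $V$ be the linear span of $\supp\mu$ and
$d=\dim V$; we may assume $d>0$. As $\supp\mu$ contains a basis of $V$, there is
a compact set $B\subset V^d$, consisting of bases, with $\mu^{\otimes d}(B)>0$.
By compactness there is a constant $C$ such that
$$\|\tau_r|_V\|\leq C\max_i\|\tau_r x_i\|\qquad
\hbox{for all } (x_1,\dots,x_d)\in B,\ r>0.$$
Let $\epsilon>0$. Since $\tau_r(\mu)\to\delta_e$ as $r\to0$, the set of
$d$-tuples with $\max_i\|\tau_rx_i\|<\epsilon$ has $\mu^{\otimes d}$-measure
tending to $1$. So it meets $B$ for all small $r$, and hence
$\|\tau_r|_V\|\to0$.

The elements $x$ with $\tau_r(x)\to e$ as $r\to0$ form a
$\{\tau_r\}$-invariant subalgebra. It contains $\supp\mu$, and therefore it
contains $L$. Each $x\in L$ is thus joined to $e$ by the path $\tau_r(x)$, which
lies in $L$. So $L$ is connected, hence a subalgebra, and (i) follows.

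ii) Let $\{\nu_t\}$ be an embedding of $\mu$ and $y\in\supp\nu_{1/k}$. Then
$ky=y^k\in\supp\mu\subset L$, so $y\in L$. Thus $\nu_t$ is supported on $L$ for
rational $t$, and by continuity for all $t$. \hfill $\Box$

\medskip
We call a stable semigroup {\it generating} if $L=G$. By the lemma, in questions
of uniqueness we may replace $G$ by $L$ and assume that this is the case. Let
$\tau_0$ denote the trivial endomorphism. For a generating semigroup the map
$(r,x)\mapsto\tau_r(x)$ is continuous on $[0,\infty)\times G$, and $\{\tau_r\}$
fixes no nonzero vector of the Lie algebra.

\section{Measures spread along orbits}

The following is the analogue of Theorem~3.2 of \cite{DGS} that we need. The
vector space is replaced by a Lie group, so the tangent vectors to the orbits
have to be transported by the adjoint action.

\begin{proposition}\label{smooth}
Let $G$ be a connected Lie group with Lie algebra $\mathfrak G$, and let
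$\{\tau_r\}$ be a one-parameter group of automorphisms fixing no nonzero vector
of $\mathfrak G$. Let $\mu\in P(G)$, and suppose that
$E=\bigcup_{r>0}\tau_r(\supp\mu)$ generates a dense subgroup of $G$. Put
$$\sigma=\int_0^\infty e^{-r}\tau_r(\mu)\,dr.$$
Then for some $N\in\N$ the measure $\sigma^N$ has a nonzero absolutely
continuous part.
\end{proposition}

\proof For $x\in G$ let $v(x)\in\mathfrak G$ be the derivative of
$r\mapsto\tau_r(x)x^{-1}$ at $r=1$. The map $v$ is smooth and
\begin{equation}\label{cocycle}
v(xy)=v(x)+\Ad(x)v(y).
\end{equation}
Its differential at $e$ is the derivation generating $\{\tau_r\}$, which is
invertible by hypothesis. In particular $v(G)$ spans $\mathfrak G$.

Let $S$ be the semigroup generated by $E$, and let $W$ be the span of $v(S)$. By
(\ref{cocycle}), $\Ad(x)W\subset W$ for $x\in S$, and equality holds as $W$ is
finite dimensional. Again by (\ref{cocycle}), the set
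$$\{x\in G\mid \Ad(x)W=W,\ v(x)\in W\}$$
is a closed subgroup. It contains $E$, so it is $G$. Hence $W=\mathfrak G$.

For $x_1,\dots,x_k\in E$ put $w_i=\Ad(x_1\cdots x_{i-1})v(x_i)$. Suppose that
$w_1,\dots,w_k$ span a proper subspace $W'$, and let $y=x_1\cdots x_k$. Since
$\Ad(y)v(S)$ spans $\mathfrak G$, there is an element $s=x_{k+1}\cdots x_l$ of
$S$, with all $x_i\in E$, such that $\Ad(y)v(s)\notin W'$. By (\ref{cocycle})
this vector equals $w_{k+1}+\cdots+w_l$. So prolonging the sequence increases
the span. After finitely many steps we obtain $x_1,\dots,x_N\in E$ for which
$w_1,\dots,w_N$ span $\mathfrak G$. Write $x_i=\tau_{a_i}(b_i)$ with $a_i>0$ and
$b_i\in\supp\mu$.

Now $\sigma^N$ is the image of $m=(e^{-r}dr)^{\otimes N}\otimes\mu^{\otimes N}$
under the map
$$\Phi:(0,\infty)^N\times G^N\to G,\qquad
\Phi(r,y)=\tau_{r_1}(y_1)\cdots\tau_{r_N}(y_N).$$
At the point $(a,b)$ the derivative $\partial\Phi/\partial r_i$, translated on
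the right to $e$, is $w_i/a_i$. So the open set $O$ on which the differential of
$\Phi$ in the variables $r$ is surjective contains $(a,b)$. As $(a,b)\in\supp m$
we have $m(O)>0$. For each fixed $y$ the map $\Phi(\cdot,y)$ is a submersion on
$\{r\mid(r,y)\in O\}$, so the preimage in this set of a Haar null set is
Lebesgue null. By Fubini's theorem $\Phi(m|_O)$ is absolutely continuous. It is
nonzero and is dominated by $\sigma^N$. \hfill $\Box$

\section{Some properties of the generators}

In this section and the next, $G$ is a simply connected nilpotent Lie group and
$\{\mu_t\}$ is a generating stable semigroup on $G$, with respect to
$\{\tau_r\}$. For a unitary representation $\pi$ of $G$ on $\cH$ and a finite
measure $\rho$ we write $\pi(\rho)=\int\pi(g)\,d\rho(g)$. The operators
$\pi(\mu_t)$ form a strongly continuous semigroup of contractions. We denote its
generator by $A_\pi$, and write $\pi(\mu_t)=e^{tA_\pi}$.

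We recall three standard facts. The first takes the place of the
Riemann--Lebesgue lemma.

\smallskip
(a) If $\pi$ is irreducible, then $\pi(f)$ is compact for every $f\in L^1(G)$
(Dixmier and Kirillov; see \cite{CG}, \S~4.2).

(b) Let $T$ be a bounded operator such that $T^N$ is the sum of a compact
operator and one of norm at most $\kappa^N$. Then every point of the spectrum of
$T$ of modulus greater than $\kappa$ is isolated, and its spectral subspace is
finite dimensional (see \cite{EN}, \S~IV.1).

(c) If $A$ generates a strongly continuous semigroup and $r>0$, then the nonzero
eigenvalues of $e^{rA}$ are the numbers $e^{rz}$, with $z$ an eigenvalue of $A$
(\cite{EN}, Theorem~IV.3.7).

\begin{proposition}\label{discrete}
Let $\pi$ be irreducible. Then every point $z$ of the spectrum of $A_\pi$ is
isolated, and its spectral subspace $\cH_z$ is finite dimensional.
\end{proposition}

\proof Write $A=A_\pi$. Proposition~\ref{smooth} applies to $\mu=\mu_1$, with
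$\sigma=\int_0^\infty e^{-t}\mu_t\,dt$. So $\sigma^N=f+\sigma'$, where
$f\in L^1(G)$ and $\|\sigma'\|\leq\kappa^N$ for some $\kappa\in(0,1)$. For every
$r>0$ the representation $\pi\circ\tau_r$ is irreducible, and
$$(\pi\circ\tau_r)(\sigma)=\int_0^\infty e^{-t}e^{trA}\,dt=(I-rA)^{-1}.$$
By (a), the operator $T_r=(I-rA)^{-1}$ satisfies the hypothesis of (b), with
$\kappa$ independent of $r$. The map $z\mapsto(1-rz)^{-1}$ takes the spectrum of
$A$ homeomorphically onto the nonzero spectrum of $T_r$, and it preserves the
spectral subspaces of isolated points (\cite{EN}, \S~IV.1). Given $z$, we choose
$r$ so small that $|1-rz|^{-1}>\kappa$, and apply (b). \hfill $\Box$

\medskip
In particular the spectrum of $A_\pi$ is countable. It may be empty; see
Remark~\ref{empty}.

\begin{lemma}\label{kernel}
Let $\pi$ be irreducible, let $z$ be in the spectrum of $A_\pi$, and let
$d=\dim\cH_z$. Then for all $r>0$ outside a countable set,
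$$\cH_z=\ker\,(e^{rA_\pi}-e^{rz})^d.$$
\end{lemma}

\proof Exclude the countably many $r$ for which $r(z'-z)\in2\pi i\Z$ for some
point $z'\neq z$ of the spectrum. The spectral projection at $z$ gives a
decomposition $\cH=\cH_z\oplus\cH'$ into closed subspaces invariant under the
semigroup, and $z$ is not in the spectrum of the generator on $\cH'$. By (c),
$e^{rA_\pi}-e^{rz}$ is injective on $\cH'$. On $\cH_z$ it is nilpotent. The
assertion follows. \hfill $\Box$

\section{Embeddings of stable measures}

We can now prove the result from which Theorem~\ref{main} will be deduced. It
holds without any assumption of normality.

\begin{theorem}\label{tech}
Let $\{\mu_t\}$ be a generating stable semigroup on $G$ and let $\{\nu_t\}$ be
any embedding of $\mu_1$. Let $\pi$ be an irreducible unitary representation of
$G$ and let $z$ be in the spectrum of $A_\pi$. Then $\pi(\nu_t)=\pi(\mu_t)$ on
$\cH_z$ for all $t\geq0$.

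Consequently, if for each irreducible $\pi$ the subspaces $\cH_z$ span a dense
subspace of $\cH$, then $\{\mu_t\}$ is the only embedding of $\mu_1$.
\end{theorem}

\proof Write $A=A_\pi$, and for $r,t\geq0$ put
$$V(r,t)=\pi(\tau_r(\nu_t)).$$
As $(r,x)\mapsto\tau_r(x)$ is continuous up to $r=0$, the map $V$ is continuous
on $[0,\infty)^2$ for the weak operator topology. For fixed $r$ it is a
semigroup in $t$, and
$$V(0,t)=I,\qquad V(r,1)=\pi(\mu_r)=e^{rA}.$$
In particular $V(r,t)$ commutes with $e^{rA}$. By Lemma~\ref{kernel} it leaves
$\cH_z$ invariant for all $r$ outside a countable set. Since $\cH_z$ is weakly
closed, it does so for all $r\geq0$.

From now on we restrict all operators to the finite dimensional space $\cH_z$.
There $V(r,t)=e^{tB(r)}$ for a matrix $B(r)$, and $B(0)=0$. The map
$r\mapsto B(r)$ is continuous. Indeed, given $r_0$, choose $h>0$ so small that
$J(r)=\int_0^hV(r,t)\,dt$ is invertible at $r=r_0$; then
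$B(r)=J(r)^{-1}(V(r,h)-I)$ for $r$ near $r_0$.

The only eigenvalue of $e^{B(r)}=e^{rA}$ is $e^{rz}$, so the eigenvalues of
$B(r)-rz$ lie in $2\pi i\Z$. The characteristic polynomial of $B(r)-rz$ thus
varies continuously in a countable set, and hence is constant. Taking $r=0$ we
see that $B(r)-rz$ is nilpotent for every $r$. Now $B(1)-z$ and $A-z$ are
nilpotent matrices with the same exponential, so they are equal. This proves the
first assertion.

Under the additional hypothesis we get $\pi(\nu_t)=\pi(\mu_t)$ for all
irreducible $\pi$. The irreducible unitary representations separate finite
measures (see \cite{H}, \S~1.3), and so $\nu_t=\mu_t$. \hfill $\Box$

\section{Measures on the Heisenberg group}

Let $\HH$ be $\R^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'-xy').$$
Lebesgue measure is a Haar measure, and we identify integrable functions with
measures. For $\lambda\neq0$ let $\pi_\lambda$ be the representation on
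$L^2(\R)$ given by
$$(\pi_\lambda(x,y,z)\varphi)(q)=e^{i\lambda(z+yq)}\varphi(q-x).$$
For $f\in L^1(\HH)$ put
$\wt f(x,\xi,\lambda)=\int f(x,y,z)e^{i(\xi y+\lambda z)}\,dy\,dz$. Then
$\pi_\lambda(f)$ is the integral operator with kernel
\begin{equation}\label{ker}
(q,q')\mapsto\wt f(q-q',\lambda q,\lambda).
\end{equation}
In particular the operators $\pi_\lambda(f)$, $\lambda\neq0$, determine $f$. The
letters $c$ and $C$ will denote positive constants, which may change from one
occurrence to the next.

We first construct the stable semigroup. Let
$$\psi(\xi,\lambda)=(\xi^2+|\lambda|^{4/5})^{3/4}.$$
Let $g_r$ and $h_r$ be the probability densities on $\R$ with Fourier transforms
$e^{-r\xi^2}$ and $e^{-r|\lambda|^{4/5}}$. Since
$a^{3/4}=c\int_0^\infty(1-e^{-ra})r^{-7/4}dr$, the function $e^{-\psi}$ is the
Fourier transform of a symmetric infinitely divisible law on $\R^2$, with L\'evy
density
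$$\ell(y,z)=c\int_0^\infty g_r(y)h_r(z)r^{-7/4}\,dr.$$
(For the classical facts on L\'evy measures and stable laws used here see
\cite{Sa}.) Write $w=(y,z)$ and $R=(1+|w|)^2$. The density $h_1$ is continuous
and positive, so for $R\leq r\leq2R$ we have $g_r(y)\geq cR^{-1/2}$ and
$h_r(z)\geq cR^{-5/4}$. Hence
\begin{equation}\label{ell}
\ell(w)\geq c(1+|w|)^{-5}.
\end{equation}

Conjugation by $(s,0,0)$ acts on the plane $x=0$ by the shear
$(y,z)\mapsto(y,z-sy)$. As in \cite{DGS}, \S~4, on the Fourier side a shear is a
translation of $\xi$ by a multiple of $\lambda$. We average $\psi$ over these
shears, and define probability measures $\gamma_u$ on $\R^2$ and $S_u$ on $\HH$,
for $u\geq0$, by
$$\wh\gamma_u(\xi,\lambda)=\exp\Big(-\int_0^u\psi(\xi-s\lambda,\lambda)\,ds\Big),
\qquad S_u=\delta_u\otimes\gamma_u.$$
Thus $\gamma_u$ is infinitely divisible, with L\'evy density
$\int_0^u\ell(y,z+sy)\,ds$. The identity
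$\wh\gamma_{u+u'}(\xi,\lambda)=\wh\gamma_u(\xi,\lambda)\,
\wh\gamma_{u'}(\xi-u\lambda,\lambda)$
shows that $\{S_u\}$ is a continuous convolution semigroup on $\HH$. We also have
\begin{equation}\label{piS}
(\pi_\lambda(S_u)\varphi)(q)=E_\lambda(q,q-u)\,\varphi(q-u),
\end{equation}
where
$$E_\lambda(q,q')=\exp\Big(-\int_{q'}^q\psi(\lambda s,\lambda)\,ds\Big).$$

Let $\{\theta_t\}$ be the one-sided stable semigroup of index $4/5$ on
$[0,\infty)$. It has L\'evy measure $c_0u^{-9/5}du$, and
\begin{equation}\label{laplace}
\int e^{-pu}\,d\theta_t(u)=\exp(-tp^{4/5})\qquad(\Re p\geq0);
\end{equation}
all fractional powers are principal branches. We put
$$\mu_t=\int S_u\,d\theta_t(u).$$

\begin{lemma}\label{stable}
i) $\{\mu_t\}$ is a stable semigroup on $\HH$, and $\mu_t$ is absolutely
continuous for $t>0$.

ii) There are a continuous convolution semigroup $\{\mu^0_t\}$ in $P(\HH)$ and a
finite positive measure $b$ commuting with it, such that
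$$\mu_t=e^{-t\|b\|}\,\mu_t^0\exp(tb),$$
and such that on $\{x\geq1\}$ the measure $b$ has a density at least
$c(1+|x|+|y|+|z|)^{-10}$.
\end{lemma}

\proof i) The map $\theta\mapsto\int S_u\,d\theta(u)$ is a weakly continuous
homomorphism from the finite measures on $[0,\infty)$ to those on $\HH$. So
$\{\mu_t\}$ is a continuous convolution semigroup. The maps
$$\alpha_r(x,y,z)=(rx,\,r^{2/3}y,\,r^{5/3}z)$$
are automorphisms of $\HH$, and
$\psi(r^{2/3}\xi,r^{5/3}\lambda)=r\psi(\xi,\lambda)$. This gives
$\alpha_r(S_u)=S_{ru}$, and hence $\alpha_r(\mu_t)=\mu_{r^{4/5}t}$. So
$\{\mu_t\}$ is stable with respect to $\tau_r=\alpha_{r^{5/4}}$.

For $u>0$ the function $-\log\wh\gamma_u$ is at least $u|\lambda|^{3/5}$. It is
also at least $\int_0^u|\xi-s\lambda|^{3/2}ds\geq c|\xi|^{3/2}$, with $c$
depending on $u$. So $\wh\gamma_u$ is integrable and $\gamma_u$ has a density. As
$\theta_t$ has a density, so does $\mu_t$.

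ii) Split off from $\{\theta_t\}$ the Poisson semigroup of its jumps of size at
least $1$, and apply the above homomorphism. We obtain the factorisation, with
$$b=c_0\int_1^\infty S_u\,u^{-9/5}du.$$
By (\ref{ell}), the L\'evy measure of $\gamma_1$ dominates a finite measure of
the form $\beta=c(1+|w|)^{-5}dw$. Therefore
$\gamma_1=e^{-\|\beta\|}\gamma'\exp\beta\geq e^{-\|\beta\|}\gamma'\beta$ for some
$\gamma'\in P(\R^2)$. Since $\gamma'$ gives positive mass to some ball, the
density of $\gamma_1$ is at least $c(1+|w|)^{-5}$. From $S_u=\alpha_u(S_1)$ it
follows that for $u\geq1$ the density of $\gamma_u$ is at least
$cu^{-7/3}(1+|w|)^{-5}$. As $9/5+7/3<5$, the bound for $b$ follows.
\hfill $\Box$

\medskip
By (\ref{piS}), $\pi_\lambda(\mu_t)$ is formally conjugate, by a multiplication
operator, to convolution with $\theta_t$. We next find a triangular kernel which
commutes with this convolution up to the factor $e^{2\pi it}$. Its growth has to
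be slower than the decay of $E_\lambda$, and this dictates the exponents chosen
above.

\begin{lemma}\label{K}
There is a nonzero smooth function $K:\R^2\to\C$ with the following properties:

i) $K(q,q')=0$ for $q\leq q'$;

ii) each partial derivative of $K$ is $O\big(\exp(C(|q|+|q'|)^{4/3})\big)$;

iii) for all $t\geq0$ and $q,q'\in\R$,
$$\int K(q-u,q')\,d\theta_t(u)=e^{2\pi it}\int K(q,q'+u)\,d\theta_t(u).$$
\end{lemma}

\proof Let $\Sigma$ be the closed sector $\{|\arg\zeta|\leq2\pi/5\}$. The map
$\zeta\mapsto\zeta^{5/4}$ takes $\Sigma$ onto the closed right half plane, and
$\partial\Sigma$ onto the imaginary axis. Let $\Omega=3+\Sigma$ and let $\Gamma$
be its boundary, oriented upwards. The convex cone $\Sigma$ contains $3$ and
$3+2\pi i$ in its interior. Hence the functions
$$p_1(\zeta)=\zeta^{5/4},\qquad p_2(\zeta)=(\zeta+2\pi i)^{5/4}$$
are holomorphic near $\Omega$, and on $\Omega$ we have
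$$\Re p_j\geq0,\qquad |p_j-(\zeta-3)^{5/4}|\leq C|\zeta|^{1/4},\qquad
\Re\zeta\geq c|\zeta|.$$
In particular $|p_1-p_2|\leq C|\zeta|^{1/4}$ on $\Omega$, and
$0\leq\Re p_j\leq C|\zeta|^{1/4}$ on $\Gamma$. We define
$$K(q,q')=\int_\Gamma\exp(-\zeta+p_1q-p_2q')\,d\zeta.$$

Put $Q=|q|+|q'|$. On $\Gamma$ the integrand is bounded by
$$\exp(-c|\zeta|+CQ|\zeta|^{1/4})\leq\exp(-c|\zeta|/2+C'Q^{4/3}).$$
Differentiation in $q$ and $q'$ only introduces powers of $p_1$ and $p_2$. So $K$
is smooth and (ii) holds.

If $q\leq q'$, then throughout $\Omega$ we have
$$\Re(p_1q-p_2q')=(q-q')\Re p_1+q'\Re(p_1-p_2)\leq C|q'||\zeta|^{1/4}.$$
The integrand then decays exponentially in $\Omega$, and Cauchy's theorem
gives~(i).

Since $\Re p_j\geq0$ on $\Gamma$, we may use Fubini's theorem and
(\ref{laplace}) in both integrals in (iii). In the first the integrand defining
$K$ is multiplied by $\exp(-tp_1^{4/5})=e^{-t\zeta}$. In the second it is
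multiplied by $\exp(-tp_2^{4/5})=e^{-t\zeta}e^{-2\pi it}$. This proves (iii).

Finally, on $\Sigma\setminus\Omega$ we have
$0\leq\Re\zeta^{5/4}\leq C(1+|\zeta|)^{1/4}$. So in the integral for $K(q,0)$ we
may move $\Gamma$ to $\partial\Sigma$. Substituting $\zeta=(is)^{4/5}$ we get
$$K(q,0)=\frac{4i}5\int_\R e^{iqs}\,(is)^{-1/5}\exp\big(-(is)^{4/5}\big)\,ds.$$
This is the Fourier transform of a nonzero integrable function, so $K\neq0$.
\hfill $\Box$

\begin{proposition}\label{eigen}
There is a nonzero complex Schwartz function $n$ on $\HH$, supported in
$\{x\geq1\}$, such that $\wt n(x,\xi,\lambda)=0$ for $\lambda\notin[1,2]$ and
$$\mu_t\,n=e^{2\pi it}\,n\,\mu_t\qquad\hbox{for all }t\geq0.$$
\end{proposition}

\proof Choose a nonzero smooth function $\chi$ on $\R$ supported in $[1,2]$, and
put
$$F(q,q',\lambda)=\chi(\lambda)\,E_\lambda(q,q')\,K(q-1,q').$$
This is a nonzero smooth function, which vanishes unless $q-q'\geq1$ and
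$1\leq\lambda\leq2$. On that set, with $Q=|q|+|q'|$, the interval $[q',q]$
contains a subinterval of length $1/4$ on which $|s|\geq Q/4$. Therefore
$$\int_{q'}^q\psi(\lambda s,\lambda)\,ds\geq\int_{q'}^q|s|^{3/2}ds\geq cQ^{3/2}.$$
On the same set all partial derivatives of the integral on the left, in $q$, $q'$
and $\lambda$, have polynomial growth. Since $4/3<3/2$, Lemma~\ref{K}(ii) shows
that $F$ is a Schwartz function. So there is a nonzero Schwartz function $n$ on
$\HH$ with
$$\wt n(x,\xi,\lambda)=F(\xi/\lambda,\ \xi/\lambda-x,\ \lambda),$$
the right hand side being understood as $0$ for $\lambda\notin[1,2]$. It is
supported in $\{x\geq1\}$, and by (\ref{ker}) the kernel of $\pi_\lambda(n)$ is
$F(\cdot,\cdot,\lambda)$.

We have $E_\lambda(q,q'')E_\lambda(q'',q')=E_\lambda(q,q')$. Hence by (\ref{piS})
the kernels of $\pi_\lambda(\mu_tn)$ and $\pi_\lambda(n\mu_t)$ are the products
of $\chi(\lambda)E_\lambda(q,q')$ with
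$$\int K(q-1-u,q')\,d\theta_t(u)\quad\hbox{and}\quad
\int K(q-1,q'+u)\,d\theta_t(u)$$
respectively. By Lemma~\ref{K}(iii),
$\pi_\lambda(\mu_tn)=e^{2\pi it}\pi_\lambda(n\mu_t)$ for all $\lambda\neq0$. As
$\mu_tn$ and $n\mu_t$ are integrable functions, the proposition follows.
\hfill $\Box$

\begin{remark}\label{empty}
{\rm By (\ref{piS}), $\|\pi_\lambda(S_u)\|\leq\exp(-c|\lambda|^{3/2}u^{5/2})$.
For fixed $\lambda\neq0$ and any $p>0$ this is at most $C_pe^{-pu}$, so
$\|\pi_\lambda(\mu_t)\|\leq C_p\exp(-tp^{4/5})$. As $p$ is arbitrary, the
spectrum of $A_{\pi_\lambda}$ is empty. Thus Theorem~\ref{tech} imposes no
restriction in these representations.
}
\end{remark}

\section{Concluding results}

We now deduce the statements made in \S~1.

\bigskip
\noindent{\it Proof of Theorem~\ref{main}}: Let $\{\mu_t\}$ be a stable embedding
of $\mu$. By Lemma~\ref{support} we may assume that it is generating. For $t>0$
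the measure $\mu_t=\tau_t(\mu)$ is normal, since $\mu$ is. Let $\pi$ be an
irreducible unitary representation. As $\pi(\check\mu_t)=\pi(\mu_t)^*$, the
operators $\pi(\mu_t)$ are normal. The generator of a strongly continuous
semigroup of normal operators is normal (\cite{Ru}, Theorem~13.38). By
Proposition~\ref{discrete} the spectrum of $A_\pi$ consists of isolated points.
So by the spectral theorem $\cH$ is the orthogonal sum of the subspaces $\cH_z$.
The theorem now follows from Theorem~\ref{tech}. \hfill $\Box$

\bigskip
\noindent{\it Proof of Theorem~\ref{example}}: Let $\{\mu_t\}$, $\{\mu_t^0\}$ and
$b$ be as in Lemma~\ref{stable}, and let $n$ be as in Proposition~\ref{eigen}.
The partial Fourier transform of the complex conjugate $\bar n$ vanishes for
$\lambda\notin[-2,-1]$. It follows that the convolutions $n\bar n$ and $\bar nn$
are zero, and that
$$D=-2\pi i\,(n-\bar n)$$
is a nonzero real Schwartz function supported in $\{x\geq1\}$. By
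Lemma~\ref{stable}(ii) there is an $\epsilon_0>0$ such that $b+\epsilon D\geq0$
for $|\epsilon|\leq\epsilon_0$. For such $\epsilon$ we define
$$\nu^\epsilon_t=\exp(\epsilon(n+\bar n))\,\mu_t\,\exp(-\epsilon(n+\bar n)),$$
the exponentials being taken in the Banach algebra of finite measures on $\HH$.
This is a weakly continuous semigroup of real measures of total mass $1$, with
$\nu_0^\epsilon=\delta_e$. Since $\mu_t$ is real, Proposition~\ref{eigen} also
gives $\mu_t\bar n=e^{-2\pi it}\bar n\mu_t$. As $n$ and $\bar n$ commute, we
obtain
\begin{equation}\label{nu}
\nu_t^\epsilon=\exp\big(\epsilon(1-e^{2\pi it})n+
\epsilon(1-e^{-2\pi it})\bar n\big)\,\mu_t.
\end{equation}
In particular $\nu_1^\epsilon=\mu_1$.

It remains to show that the measures $\nu_t^\epsilon$ are positive, and that
distinct values of $\epsilon$ give distinct semigroups. Let all measures act on
$L^1(\HH)$ by left convolution. Then $\{\mu_t^0\}$, $\{\mu_t\}$ and
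$\{\nu_t^\epsilon\}$ are strongly continuous semigroups; denote their generators
by $\mathcal A^0$, $\mathcal A$ and $\mathcal B^\epsilon$. By
Lemma~\ref{stable}(ii), $\mathcal A=\mathcal A^0+b-\|b\|$. By (\ref{nu}),
$$t^{-1}(\nu_t^\epsilon f-\mu_tf)\to\epsilon Df\qquad(t\to0)$$
for every $f\in L^1(\HH)$. So $\mathcal B^\epsilon$ has the same domain as
$\mathcal A$, and
$$\mathcal B^\epsilon=\mathcal A+\epsilon D=\mathcal A^0+(b+\epsilon D)-\|b\|.$$
Here $\mathcal A^0$ generates a positive semigroup, and $b+\epsilon D$ is a
bounded positive operator. All terms of the Dyson--Phillips series (\cite{EN},
\S~III.1) for the semigroup generated by their sum are therefore positive. Thus
$\nu_t^\epsilon f\geq0$ whenever $f\geq0$. Letting $f$ run through an approximate
identity we get $\nu_t^\epsilon\geq0$.

Hence $\{\nu_t^\epsilon\}$ is an embedding of the absolutely continuous stable
measure $\mu_1$, for every $\epsilon\in[-\epsilon_0,\epsilon_0]$. Since $D\neq0$,
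the generators of these embeddings are pairwise distinct. \hfill $\Box$

\bigskip
For Corollary~\ref{limit} we recall the following result of Nobel \cite{No}; see
also \cite{HS}, \S~2.6.

\begin{theorem}\label{nobel}
Let $G$ be a simply connected nilpotent Lie group, $\rho_j\in P(G)$ and
$k_j\to\infty$. If $\rho_j^{k_j}\to\mu$ in $P(G)$, then there is an embedding
$\{\nu_t\}$ of $\mu$ such that, along a subsequence,
$\rho_j^{[k_jt]}\to\nu_t$ for all $t\geq0$.
\end{theorem}

\noindent{\it Proof of Corollary~\ref{limit}}: i) Theorem~\ref{nobel} applies to
every subsequence of the given sequence, and by Theorem~\ref{main} the embedding
it provides is always $\{\mu_t\}$. Hence the whole sequence $\rho_j^{[k_jt]}$
converges to $\mu_t$.

ii) Let $\{\mu_t\}$ and $\{\nu_t\}$ be distinct embeddings of the measure $\mu$
of Theorem~\ref{example}. Put $\rho_j=\mu_{1/j}$ for even $j$ and
$\rho_j=\nu_{1/j}$ for odd $j$. Then $\rho_j\to\delta_e$ and $\rho_j^{\,j}=\mu$.
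The sequence $\rho_j^{[jt]}$ has both $\mu_t$ and $\nu_t$ as limit points, and
these differ for some $t$. \hfill $\Box$

\end{document}
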